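\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}
\newcommand{\Di}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Co}{\mathbb{C}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem*{ThA}{Theorem A}
\theoremstyle{definition}
\newtheorem{R}[Th]{Remark}

\begin{document}

\title[Stable Rank of $H^\infty$ on Branched Coverings]{On Stable Rank of $H^\infty$ on Branched Coverings of Finite Bordered Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bass stable rank, bounded holomorphic function, branched covering, Carleson measure}
\subjclass[2020]{Primary 30H05. Secondary 30H80, 46J15.}

\begin{abstract}
Let $X$ be an $n$-sheeted branched covering of an unbranched covering of a finite bordered Riemann surface. We show that $H^\infty(X)$ has Bass stable rank one, with a bound that does not depend on the branch set. For even $n$ the best bound in terms of the corona constant $\delta$ is $\exp(\delta^{-(3n/2-1)+o(1)})$.
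\end{abstract}

\maketitle

\section{Formulation of Main Results}

Throughout, $S$ is (the interior of) a finite bordered Riemann surface and $S'\to S$ is an unbranched covering with any number of sheets. A Riemann surface $X$ is a \emph{branched covering of $S'$ with at most $n$ sheets} if there is a proper holomorphic map $X\to S'$ whose fibres have at most $n$ points. The surfaces may be disconnected and the branch set may be infinite. We study the algebra $H^\infty(X)$ of bounded holomorphic functions on $X$. For the unit disk $\Di$ this algebra is denoted by $H^\infty$.

A commutative unital ring $A$ has \emph{Bass stable rank one} if, whenever $fA+gA=A$, some element $f+gG$ with $G\in A$ is invertible. For $A=H^\infty(X)$ such a pair satisfies, after normalization,
\begin{equation}\label{corona}
|f|\le 1,\qquad |g|\le 1,\qquad |f|+|g|\ge\delta>0 .
\end{equation}
Treil \cite{T} proved that $H^\infty$ has stable rank one, and Tolokonnikov \cite{To} extended this to finitely connected surfaces. The result closest to ours is due to Brudnyi \cite{Br2}.

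\begin{ThA}
If $f,g\in H^\infty(S')$ satisfy \eqref{corona}, then there is $G\in H^\infty(S')$ such that $G$ and $(f+gG)^{-1}$ are bounded by a constant $C(\delta,S)$.
\end{ThA}

The proof in \cite{Br2} is topological and gives no estimate of the constant. For finitely sheeted branched coverings of $\Di$, Hara and Nakai \cite{HN} proved the corona theorem with bounds independent of the branching, but their solutions need not be invertible. One cannot simply repeat Treil's argument on such surfaces: the constant in Carleson's $\bar\partial$-theorem is unbounded even among bordered surfaces of one topological type \cite{D}.

We extend Theorem A to branched coverings and estimate the constant. Put
\[
m:=\max\{1,\lfloor n/2\rfloor\},\qquad \alpha_n:=n+(n-1)\frac{m-1}{2m-1}.
\]
Thus $\alpha_n=n$ for $n\le3$, and $\alpha_n=\frac{3n}2-1$ for even $n$.

\begin{Th}\label{te1}
Let $X$ be a branched covering of $S'$ with at most $n$ sheets, let $f,g\in H^\infty(X)$ satisfy \eqref{corona}, and let $\varepsilon>0$. Then there is $G\in H^\infty(X)$ such that $\Phi=f+gG$ is invertible in $H^\infty(X)$ and
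\[
\max\{\|G\|_{\infty},\|\Phi^{-1}\|_{\infty}\}\le\exp\bigl(C\delta^{-\alpha_n-\varepsilon}\bigr),
\]
where $C$ depends only on $n$, $\varepsilon$ and $S$. In particular, $H^\infty(X)$ has Bass stable rank one.
\end{Th}

The case $n=1$ is Theorem A with the bound $\exp(C\delta^{-1-\varepsilon})$. By Gabard's form \cite{Gab} of a theorem of Ahlfors, a finite bordered surface of genus $p$ with $r$ contours is a branched covering of $\Di$ with at most $p+r$ sheets. Hence we obtain

\begin{Cor}
On a finite bordered Riemann surface of genus $p$ with $r$ contours, the conclusion of Theorem \ref{te1} holds with $n=p+r$ and $C=C(n,\varepsilon)$, whatever the conformal structure.
\end{Cor}

One might expect the right exponent to be $n$. The next result shows that this is false for $n\ge4$.

\begin{Th}\label{te2}
Let $n\ge2$ and $\beta<n+m-1$. For every sufficiently small $\delta$ there are an $n$-sheeted branched covering $X$ of $\Di$ and $f,g\in H^\infty(X)$ satisfying \eqref{corona} such that
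\[
\max\{\|G\|_{\infty},\|(f+gG)^{-1}\|_{\infty}\}\ge\exp(\delta^{-\beta})
\]
for every $G\in H^\infty(X)$ for which $f+gG$ is invertible.
\end{Th}

Let $C_n(\delta,S)$ be the least bound in Theorem \ref{te1} valid for all $S'$, $X$, $f$, $g$. Since $\Di$ covers $S$, the two theorems give, for every $S$,
\[
\lim_{\delta\to0}\frac{\log\log C_n(\delta,S)}{\log(1/\delta)}=\Bigl\lfloor\frac{3n}2\Bigr\rfloor-1\qquad\text{if $n$ is even or $n=3$.}
\]

\begin{R}
For odd $n\ge5$ the two exponents differ by $\frac{m-1}{2m-1}<\frac12$, and we do not know the exact value. No bound independent of $n$ exists, because Cole's finite bordered surfaces \cite[Ch.\,4]{Gam} have arbitrarily large corona solutions for a fixed $\delta$.
\end{R}

As in \cite{T}, we replace $f$ by a discontinuous zero-free function and remove the jumps of its logarithm by solving a $\bar\partial$-equation. This equation is solved on the base, for the coefficients of a polynomial in $f$ and $g$. A jump that takes different values on nearby sheets therefore has a large cost. The main point is to move the integer ambiguities of the logarithm to the boundary with almost no increase of the cost. Section~2 contains the tools, and the theorems are proved in Sections~3 and~4.

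\section{Auxiliary Results}

We assume that $\delta$ is small and write $L:=\log(1/\delta)$. Constants $C,c>0$ and implied constants may depend on $n$, $S$ and on auxiliary parameters that have been fixed. They do not depend on $\delta$, on the coverings or on the functions.

\medskip
\noindent{\bf 2.1.} Let $S'$ be connected. Write $S=\Di/\Gamma$ and $S'=\Di/\Gamma'$ with $\Gamma'\subset\Gamma$. \emph{Invariant} will mean $\Gamma'$-invariant. By \cite[Thm.\,1.1]{Br1}, the spaces $\ell^\infty$ on the fibres of $\Di\to S'$ admit a holomorphic family of weak-$*$ continuous projections onto the constants, of norm at most $C(S)$. In other words, there is $h\in H^\infty$ with
\begin{equation}\label{kernel}
\sum_{\gamma\in\Gamma'}h\circ\gamma=1,\qquad \sum_{\gamma\in\Gamma'}|h\circ\gamma|\le C .
\end{equation}

For a positive measure $\mu$ on $\Di$, let $\|\mu\|$ be the least $K$ such that $\int|\varphi|(1-|z|^2)\,d\mu\le K\|\varphi\|_{H^1}$ for all $\varphi\in H^1$. This quantity is M\"obius invariant and comparable to the Carleson norm of $(1-|z|^2)\mu$. Applying the definition to $\varphi F_i$, we obtain:
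\begin{equation}\label{sum}
\begin{gathered}
\text{if $\|\mu_i\|\le K$, $F_i\in H^\infty$, $|F_i|\ge1$ on $\operatorname{supp}\mu_i$ and $\textstyle\sum_i|F_i|\le M$,}\\
\text{then $\|\textstyle\sum_i\mu_i\|\le KM$.}
\end{gathered}
\end{equation}
The next lemma is Jones's formula \cite{J}, averaged by means of \eqref{kernel}.

\begin{Lm}\label{jones}
Let $\mu$ be invariant and $\|\mu\|\le K$.

{\rm(a)} There are $F_\zeta\in H^\infty$, $\zeta\in\Di$, such that $F_\zeta(\zeta)=1$, $|F_\zeta|\le C$, $F_{\gamma\zeta}\circ\gamma=F_\zeta$ for $\gamma\in\Gamma'$, and $\int|F_\zeta(z)|\,d\mu(\zeta)\le CK$ for all $z$.

{\rm(b)} Let $\omega$ be an invariant $(0,1)$-form whose coefficient is a measure dominated by $(1-|z|^2)\mu$. Then $\bar\partial u=\omega$ has an invariant solution such that the mean of $|u|$ over every hyperbolic disk of radius $1$ is at most $CK$.
\end{Lm}

\begin{proof}
Put $\nu=(1-|z|^2)\mu$ and
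\[
V_\zeta(z)=\frac1K\int_{|w|\ge|\zeta|}\frac{1+\bar wz}{1-\bar wz}\,d\nu(w),\qquad
E_\zeta(z)=\Bigl(\frac{1-|\zeta|^2}{1-\bar\zeta z}\Bigr)^2e^{V_\zeta(\zeta)-V_\zeta(z)} .
\]
Then $\operatorname{Re}V_\zeta(\zeta)\le2$ and $K\operatorname{Re}V_\zeta(z)\ge\int_{|w|\ge|\zeta|}\frac{1-|w|^2}{|1-\bar wz|^2}\,d\nu(w)$. Hence $|E_\zeta|\le4e^2$ and $\int|E_\zeta(z)|\,d\mu(\zeta)\le e^2\int_0^\infty e^{-t/K}dt=e^2K$. For (a) take $F_\zeta=\sum_{\gamma\in\Gamma'}(hE_{\gamma\zeta})\circ\gamma$.

For (b), integrate the kernel $\frac{E_\zeta(z)(1-\bar\zeta z)}{\pi(1-|\zeta|^2)(z-\zeta)}$ against the coefficient of $\omega$. This gives a solution $u_0$ with
\[
|u_0(z)|\le CK+C\int_{\varrho(z,\zeta)<1/2}\frac{d\mu(\zeta)}{\varrho(z,\zeta)},
\]
where $\varrho$ is the pseudohyperbolic distance. The right side is invariant and has means at most $CK$. Take $u=\sum_{\gamma\in\Gamma'}(hu_0)\circ\gamma$.
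\end{proof}

\noindent{\bf 2.2.} An \emph{edge} is a circular arc or segment in $\Di$ of hyperbolic length at most $C$. The \emph{size} of a family of edges is $\|\mu\|$, where $\mu$ is the sum of the hyperbolic length measures of the edges and of unit masses at their ends. A family of finite size is locally finite. A \emph{net} is an embedded graph formed by edges, with vertex degrees at most $C$ and of size at most $CL^3$. Its \emph{faces} are the components of its complement. The following lemma is a variant of Carleson's corona construction and of Garnett's approximation theorem, see \cite[Ch.\,VIII]{G}.

\begin{Lm}\label{net}
Fix $N,M\ge1$ and $\varepsilon\in(0,1)$. Let $e_1,\dots,e_N\in H^\infty$ have norms at most $1$.

{\rm(a)} There is a net on each face of which every function $\log(|e_k|^2+\delta^{2M})$ oscillates by at most $\varepsilon$. It can be chosen with a prescribed vertex and without compact components.

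{\rm(b)} If the $e_k$ are invariant, there is an invariant net with this oscillation property on whose faces $\Gamma'$ acts freely.
\end{Lm}

\begin{proof}
(a) Pass to the half-plane $y=\operatorname{Im}z>0$, sending the prescribed vertex to $i$. Let $U_k=1+\log(1+|e_k/\delta^M|^2)$, $U=(U_k)$ and $\nu=\Delta|U|^2\,dx\,dy$. The density of $\nu$ is at least $2\sum_k(\Delta U_k+|\nabla U_k|^2)$. Since $|U|^2$ is subharmonic and at most $CL^2$, the measure $y\nu$ has Carleson norm at most $CL^2$.

Fix $\varepsilon_1\ll\varepsilon^2$. There is $\varepsilon_2>0$ such that, for a square $Q$ of side $\ell$ whose double $2Q$ lies in the half-plane,
\begin{equation}\label{reg}
\nu(2Q)\le\varepsilon_2\quad\Longrightarrow\quad \ell\,|\nabla U|\le\varepsilon_1\ \text{ on }Q .
\end{equation}
Indeed, $\Delta U_k/4$ is the squared spherical derivative of $e_k/\delta^M$. Dufresnoy's theorem \cite[Thm.\,6.1]{H} states that a meromorphic function on $\Di$ of normalized spherical area $a<1$ has squared spherical derivative at most $a/(1-a)$ at $0$. So $\ell^2\Delta U_k\le C\varepsilon_2$ on $\frac32Q$. Together with $\int_{2Q}|\nabla U_k|^2\le\varepsilon_2$, the interior estimate for the Poisson equation gives \eqref{reg}.

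For a dyadic interval $I$ let $W_I=I\times[|I|,2|I|]$, with centre $z_I$, and let $Q_I=I\times(0,2|I|]$. Call $I$ \emph{bad} if $\nu(2W_I)>\varepsilon_2$, and \emph{good} otherwise. For bad $I$, subdivide $W_I$ dyadically, stopping at a square $Q$ when $\nu(2Q)\le\varepsilon_2$ or its side is less than $c\varepsilon_1\delta^M|I|$. By \eqref{reg} and Cauchy's estimate, $U$ oscillates by $O(\varepsilon_1)$ on each of these \emph{small squares}. There are $O(L)$ generations, and in each of them $O(\nu(2W_I))$ squares are subdivided. So $W_I$ contains at most $CL\nu(2W_I)$ small squares.

Fix a large $r$ and mark all dyadic intervals of length $2^r$. Going down, mark $J$ if it or its parent is bad, or if $|U(z_J)-U(z_I)|\ge\varepsilon/4$ for its smallest marked ancestor $I$. For a good marked $I$, let $\Omega_I$ be $Q_I$ with all $Q_J$, $J\subsetneq I$ marked, removed. On $\Omega_I$ the function $\phi=|U-U(z_I)|^2$ satisfies $\phi\le\varepsilon^2/4$, $y|\nabla\phi|\le C\varepsilon_1$ and $\Delta\phi\le\Delta|U|^2$. It is $O(\varepsilon_1^2)$ on the top of $Q_I$. It is at least $\varepsilon^2/64$ on the top of $Q_J$ if $J$ is a maximal marked proper subinterval of $I$ and is good. The perimeter of $\Omega_I$ is $O(|I|)$. Green's formula for $\phi$ and $y$, on $\Omega_I$ truncated at a small height, therefore gives for these $J$
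\[
\sum_J|J|\le\frac{|I|}2+C\int_{\Omega_I}y\,d\nu .
\]
Now sum over the good marked $I$ in a dyadic interval $I_0$, at first over finitely many generations. Since $\sum_{I\subset I_0}|I|\nu(2W_I)\le CL^2|I_0|$, we find that the marked subintervals of $I_0$ have total length at most $CL^2|I_0|$.

Take the union of the boundaries of the small squares and of the $Q_I$ with $I$ marked. Its vertices are the corners of small squares and of squares $W_J$ that lie on it. By the above counts its size is at most $CL^3$. Each of its points is joined within it to the real axis, and $U$ oscillates by at most $\varepsilon$ on each face below height $2^{r+1}$. All these graphs lie in one locally finite grid, so a diagonal limit as $r\to\infty$ is the required net.

(b) Let $\mathcal P$ be a closed Dirichlet polygon of $\Gamma$. It has finitely many sides, its Euclidean closure lies in the domain of discontinuity, and $\sum_{\gamma\in\Gamma}|\gamma'|\le C$ on $\mathcal P$. Write the lift of a zero-free holomorphic $1$-form on $\bar S$ as $dz/H$. Then $H\circ\gamma=H\gamma'$ and $|H|\asymp1$ on $\mathcal P$, so $\sum_{\gamma\in\Gamma}|H\circ\gamma|\le C$ on $\Di$.

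Choose one tile $\gamma\mathcal P$ in each $\Gamma'$-orbit of tiles. In it take the part of the net from (a), together with the sides of the tile cut into arcs of length at most $1$. This family has size at most $CL^3$. Translate these families by $\Gamma'$ and subdivide the common sides. By \eqref{sum}, applied to multiples of the functions $H\circ\gamma^{-1}$, the result is a net.
\end{proof}

\noindent{\bf 2.3.} We now measure the cost of separating sheets. Put
\[
\kappa=2-\frac1m,\qquad\theta=1-\frac1\kappa,\qquad v(x)=-\frac{\log|x|}L ,
\]
so that $\alpha_n=1+(n-1)(1+\theta)$. We use the convention $0\cdot\infty=0$.

An \emph{ultrametric array} is a symmetric array $(e_{jk})$ with values in $[0,\infty]$, infinite on the diagonal, such that $e_{jl}\ge\min(e_{jk},e_{kl})$. A \emph{type} $\tau$ is a pair of ultrametric arrays $(b_{jk})_{1\le j,k\le n}$ and $(c_{jk})_{0\le j,k\le n}$. We identify $\tau$ with the Euclidean vector $(e^{-b_{jk}},e^{-c_{jk}})$. The set of types is then compact.

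A \emph{configuration} $p$ is an $n$-tuple of points $p_j=(x_j,y_j)\in\Co^2$ with $|x_j|,|y_j|\le\frac12$. We set $y_0=0$. Let $b_{jk}$ be the maximum, over all chains of indices from $j$ to $k$, of the least value of $v(x_i-x_{i'})$ at consecutive indices. Define $c_{jk}$ in the same way from the $y_j$. This gives a type $\tau(p)$ with
\begin{equation}\label{round}
\delta^{b_{jk}}\le|x_j-x_k|\le n\delta^{b_{jk}},\qquad \delta^{c_{jk}}\le|y_j-y_k|\le n\delta^{c_{jk}} .
\end{equation}
In particular, $\xi(p):=(|x_j-x_k|^{1/L},|y_j-y_k|^{1/L})=\tau(p)+O(1/L)$.

For a type $\tau$ and $1\le j,k\le n$ put
\[
a_j=c_{0j},\qquad d_{jk}=\min\{c_{jk},\ \kappa b_{jk},\ b_{jk}+\theta a_j\}.
\]
The inequality $d_{jk}>t$ means that $c_{jk}>t$ and $b_{jk}>t-\theta\min(t,a_j)$. Since $c_{jk}>t$ implies $\min(t,a_j)=\min(t,a_k)$, this is an equivalence relation. So $(d_{jk})$ is an ultrametric array. For $a_j\le t<\infty$ define a \emph{cluster} and its \emph{cost} by
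\[
J(j,t)=\{k:d_{jk}>t\},\qquad \psi(j,t)=a_j+\sum_{k\ne j}\min(d_{jk},t).
\]
Neither $a_j$ nor $\psi(j,t)$ changes if $j$ is replaced by another element of $J(j,t)$. Let $\Lambda(\tau,T)\subset\Z^n$ be the group generated by the indicators $1_{J(j,t)}$ with $\psi(j,t)\le T$.

There are only finitely many families of indicators in $\Z^n$. Hence a bounded vector in the group generated by such a family is a combination of its members with bounded integer coefficients. We use this without further comment.

\begin{Lm}\label{cont}
Given $T_0$ and $\eta>0$, there is $s>0$ such that $\Lambda(\tau,T)\subset\Lambda(\tau',T+\eta)$ whenever $T\le T_0$ and $|\tau-\tau'|\le s$.
\end{Lm}

\begin{proof}
Let $\psi(j,t)\le T$. Lowering $t$ as far as possible without changing the cluster, we may assume that $t\le T$. For small $s$ the numbers $a_k$ and $d_{kl}$, truncated at $T_0+\eta+1$, differ for $\tau$ and $\tau'$ by less than $\eta/n$. Then $J(j,t)$ is a disjoint union of $\tau'$-clusters with parameter $t+\eta/n$, each of cost at most $T+\eta$.
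\end{proof}

\begin{Lm}\label{interp}
Let $J=J(j,t)$ be a cluster of $\tau(p)$ of cost at most $T$. Let $\varphi$ be holomorphic with $|\varphi|\le1$ in the disk $|x-x_j|<2n\delta^{t-\theta a_j}$. Then there is a polynomial $H(x,y)$ of degree less than $n$, with coefficients at most $C\delta^{-T}$, such that $y_kH(p_k)$ equals $\varphi(x_k)$ for $k\in J$ and $0$ for $k\notin J$.
\end{Lm}

\begin{proof}
Let $\epsilon=\log(2n)/L$. Choose $t'\in[t+\epsilon,t+C\epsilon]$ at distance at least $\epsilon$ from all the $d_{kl}$. Then $J$ splits into clusters with parameter $t'$ and cost at most $T+O(1/L)$. It suffices to treat one of them, which we again denote by $J=J(j,t')$.

Let $r=\delta^{t'}$, $r'=\delta^{t'-\theta a_j}\ge r$ and $\Pi=\{|x-x_j|<r',\ |y-y_j|<r\}$. By \eqref{round}, the points $p_k$, $k\in J$, lie in the closed concentric bidisk of half the size, and $|y_j|\ge2r$. For $k\notin J$ put $\ell_k=y-y_k$ if $d_{jk}=c_{jk}$, and $\ell_k=x-x_k$ otherwise. In the second case $b_{jk}\le t'-\epsilon-\theta a_j$. So in both cases $|\ell_k(p_j)|\ge\delta^{d_{jk}}$, and $|\ell_k|\ge\frac12|\ell_k(p_j)|$ on $\Pi$. Thus
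\[
\Psi=\varphi(x)\,\frac{y_j}{y}\prod_{k\notin J}\frac{\ell_k(p_j)}{\ell_k}
\]
is bounded by $2^n$ on $\Pi$. For $k\in J$ write
\[
\Psi=\Psi(p_k)+\frac{x-x_k}{r'}\Psi_1+\frac{y-y_k}{r}\Psi_2
\]
with $\Psi_1,\Psi_2$ holomorphic and bounded by $C$ on $\Pi$. Expand $\Psi_1,\Psi_2$ in the same way at the next point of $J$, and so on. After $|J|$ steps the remainder vanishes at all $p_k$, $k\in J$. So $\Psi$ agrees at these points with a polynomial $\Psi^*$ of degree less than $|J|$ with coefficients at most $Cr^{1-|J|}$. Take $H=\Psi^*y_j^{-1}\prod_{k\notin J}\ell_k/\ell_k(p_j)$.
\end{proof}

\noindent{\bf 2.4.} Let $\chi:\Z^n\to\mathbb R/\Z$ be a homomorphism. Call a set $I$ of indices \emph{neutral} if $\chi(1_I)=0$, and \emph{charged} otherwise. Let $w_\chi(\tau)$ be the least cost of a charged cluster, or $\infty$ if there is none. Then $\chi$ vanishes on $\Lambda(\tau,T)$ if and only if $w_\chi(\tau)>T$. We shall show that $w_\chi(\tau(p))$ behaves like a plurisuperharmonic function of $p$.

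We begin with points in the plane. Let $\chi$ be defined on $\Z^N$, $N\ge2$, and let $\{1,\dots,N\}$ be neutral. For an ultrametric array $e$ put
\begin{equation}\label{planar}
w(e)=\min\Bigl\{\sum_{l\ne k}\min(e_{kl},t)\ :\ t\ge0,\ \{l:e_{kl}>t\}\text{ is charged}\Bigr\}.
\end{equation}
If $(k,t)$ is a minimizer with least $t$, then $\{l:e_{kl}\ge t\}$ is neutral. Hence it contains at least two charged classes of the relation $e>t$, and each of them gives the minimum. The proof of the next lemma uses the classical Jacobi series, in the manner of Hartogs's theorem on radii of convergence.

\begin{Lm}\label{hartogs}
Let $\zeta^0\in\bar\Di^N$ and $t_0<\infty$. Suppose that $I$ is charged and $v(\zeta^0_k-\zeta^0_l)\le t_0$ for $k\in I$, $l\notin I$. Then there is a function $U$, a positive multiple of $v(A)$ for a polynomial $A$ on $\Co^N$, such that
\[
U(\zeta^0)\le(N-1)t_0+O(1/L)\qquad\text{and}\qquad w(e)\le U(\zeta)+O(1/L)
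\]
whenever $\zeta\in\bar\Di^N$ and $e_{kl}\le v(\zeta_k-\zeta_l)+O(1/L)$ for all $k,l$.
\end{Lm}

\begin{proof}
Let $P(x)=\prod(x-\zeta_k)$. Let $\rho(\zeta)$ be the infimum of those $r>0$ for which every component of $\{|P|<r\}$ contains a neutral set of roots. Represent the values of $\chi$ on the basis by $\chi_k\in[0,1)$. The function $F=\prod(x-\zeta_k)^{\chi_k}$ is single-valued near $\infty$, and $\rho$ is also the infimum of those $r$ for which it is single-valued on $\{|P|>r\}$. The integrals over a large circle
\[
A_{q,i}(\zeta)=\oint F(x)P(x)^qx^i\,dx,\qquad 0\le i<N,
\]
are polynomials in $\zeta$. Moving the contour to the lemniscates $|P|=r$, $r\downarrow\rho$, which have bounded length, we get $|A_{q,i}|\le C\rho^q$ on $\bar\Di^N$. On the other hand, near $\infty$ the function $F$ differs by a polynomial from
\[
\sum_{q\ge0}\frac1{2\pi iP(x)^{q+1}}\oint F(s)P(s)^q\,\frac{P(x)-P(s)}{x-s}\,ds .
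\]
This series converges for $|P(x)|>\limsup_q\max_i|A_{q,i}|^{1/q}$, so the latter number is at least $\rho$. Choose $q\ge1$ and $i$ with $|A_{q,i}(\zeta^0)|^{1/q}\ge\rho(\zeta^0)/2$, and put $U=\frac{N-1}{Nq}v(A_{q,i})$.

The set $\{|P|<r^N\}$ lies in the union of the disks of radius $r$ about the roots. Hence $\rho(\zeta^0)\ge(\delta^{t_0}/2)^N$, which gives the first inequality.

For the second we may assume $U(\zeta)<\infty$, so that $\rho=\rho(\zeta)>0$. Let $I'$ be the charged set of roots in some component of $\{|P|<\rho/2\}$. Define $t_k$ by $\sum_{l=1}^N\min(e_{kl},t_k)=v(\rho)+C/L$, with $C$ large. If $e_{kl}>t_k$, then $t_l=t_k$ and $|P|<\rho/2$ on the segment $[\zeta_k,\zeta_l]$. So $I'$ is a disjoint union of sets $\{l:e_{kl}>t_k\}$, and one of these is charged. In the sum defining $t_k$, the term $l=k$ is the largest. Therefore $w(e)\le\frac{N-1}Nv(\rho)+O(1/L)\le U(\zeta)+O(1/L)$.
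\end{proof}

\begin{Prop}\label{support}
For every type $\tau^0$ there is $s>0$ with the following property. Given $\beta>0$, there are $s'>0$ and $L_0$ such that, if $L\ge L_0$, $w_\chi(\tau^0)<\infty$ and $|\tau(p^0)-\tau^0|<s'$, then there is a function $W$, plurisuperharmonic near the set $\{p:|\tau(p)-\tau^0|\le s\}$, with
\[
W(p^0)\le w_\chi(\tau^0)+\beta,\qquad W(p)\ge w_\chi(\tau(p))-\beta\quad\text{on this set.}
\]
\end{Prop}

\begin{proof}
Quantities with superscript $0$ refer to $\tau^0$, the others to $\tau(p)$, and $o(1)$ refers to $s\to0$. The choice of $s$ and $s'$ will depend on $\chi$ only through the family of neutral sets, so it can be made uniformly.

Choose $(j,t^0)$ realizing $w_\chi(\tau^0)$ with least $t^0$. Let $K=\{l:d^0_{jl}\ge t^0\}$. Then
\begin{equation}\label{w0}
w_\chi(\tau^0)=a_j^0+(|K|-1)t^0+\sum_{l\notin K}d^0_{jl}.
\end{equation}
For small $s$ we have $d_{kl}=d_{jl}<t^0-c$ when $k\in K$, $l\notin K$. The function
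\[
W_0(p)=\sum_{l\notin K}\min\{v(y_j-y_l),\ \kappa v(x_j-x_l),\ v(x_j-x_l)+\theta v(y_j)\}
\]
is plurisuperharmonic and equals $\sum_{l\notin K}d_{jl}+O(1/L)$. We consider two cases.

\smallskip
\noindent(1)\quad $t^0>a_j^0$.

By the minimality of $t^0$, the set $K$ is neutral. For small $s$ we have $a_k=a_j<t^0-c$ for all $k\in K$. Put $\zeta(p,\lambda)=(y_k+\lambda x_k)_{k\in K}$. At $p^0$ choose $\lambda$ with $|\lambda|=|y_j|^\theta$ such that
\[
|\zeta_k-\zeta_l|\ge c\max\{|y_k-y_l|,|\lambda||x_k-x_l|\},\qquad k,l\in K.
\]
This is possible because each pair excludes only a short arc. If exactly one of $k,l$ lies in the charged set $J^0(j,t^0)$, then $\min(c^0_{kl},b^0_{kl}+\theta a_j^0)=t^0$. So Lemma \ref{hartogs} applies at $\zeta(p^0,\lambda)$, with $t_0$ as close to $t^0$ as we wish when $s'$ is small and $L$ is large. Set
\[
W(p)=v(y_j)+W_0(p)+\min_{|\lambda|\le|y_j|^\theta}U(\zeta(p,\lambda)).
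\]
Writing locally $\lambda=\lambda'y_j^\theta$ with $|\lambda'|\le1$, we see that $W$ is plurisuperharmonic where $y_j\ne0$. The bound at $p^0$ follows from \eqref{w0}.

For every admissible $\lambda$ we have $d_{kl}\le v(\zeta_k-\zeta_l)+O(1/L)$. So the minimum in $W$ is at least $w(d|_K)-O(1/L)$. Let $(k,t)$ realize $w(d|_K)$, if this is finite. Its class is a proper subset of $K$, so $t\ge t^0-o(1)$. This class is therefore the cluster $J(k,t)$, and $w_\chi(\tau(p))\le\psi(k,t)\le W(p)+O(1/L)$.

\smallskip
\noindent(2)\quad $t^0=a_j^0$.

Now $K=\{l:a_l^0\ge t^0,\ \kappa b^0_{jl}\ge t^0\}$. Call the classes of the relation $\kappa b^0_{kl}>t^0$ in $K$ \emph{columns}. Call the clusters $J^0(l,t^0)$ with $l\in K$ and $a^0_l=t^0$ \emph{atoms}. Each atom lies in a column, and all atoms have cost \eqref{w0}. A column is \emph{active} if it contains a charged atom. Let $I$ be an active column of least cardinality. We may assume that $j$ lies in a charged atom of $I$. If $I'$ is another active column, then $|I|\le\min(m,|I'|)$, and so
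\begin{equation}\label{mass}
|I|-1\le(\kappa-1)|I'| .
\end{equation}

Give the index $0$ the charge $-\chi(1_I)$ and put $\zeta(p)=(y_k)_{k\in I\cup\{0\}}$. Apply Lemma \ref{hartogs} to $\zeta(p^0)$ and the atom of $j$, again with $t_0$ close to $t^0$. Set
\[
W(p)=U(\zeta(p))+\sum_{l\in K\setminus I}\kappa v(x_j-x_l)+W_0(p).
\]
This function is plurisuperharmonic, and the bound at $p^0$ follows from \eqref{w0}.

Let $w$ be the minimum \eqref{planar} for the array $(c_{kl})$ on $I\cup\{0\}$, so that $w\le U(\zeta(p))+O(1/L)$. Take a minimizer $(k,t)$ with least $t$ whose class does not contain $0$. Then $a_k\le t$, and both $a_k$ and $t$ occur among the terms of the sum. Each of the $|I|$ terms is at least $t^0-o(1)$, while comparison with the atom of $j$ gives $w\le|I|t^0+o(1)$. Hence $a_k$ and $t$ are both $t^0+o(1)$.

For $i\in I$ and $l\in K\setminus I$, the number $b_{il}=b_{jl}$ depends only on the column of $l$. Let $b$ be its maximum over the other active columns, attained at $I'$. Put $t'=\max(t,b+\theta a_k)$, or $t'=t$ if there is no other active column. Then $t'=t^0+o(1)$. Replacing $k$ by another index of its class, we may assume that $\{l\in I:c_{kl}>t'\}$ is charged. For small $s$ this set is $J(k,t')\cap I$, and $J(k,t')$ is a union of atoms. By the choice of $t'$, it meets no other active column. Thus $J(k,t')$ is charged.

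It remains to bound its cost. The term $a_k$ and the indices of $I$ contribute at most $w+(|I|-1)(t'-t)$. Each $l\in K\setminus I$ contributes at most $\kappa b_{jl}$. If $t'>t$, then each $l\in I'$ contributes at most
\[
t'=\kappa b-(\kappa-1)(t'-a_k)\le\kappa b_{jl}-(\kappa-1)(t'-t).
\]
By \eqref{mass} this gain offsets the term $(|I|-1)(t'-t)$. So $\psi(k,t')\le W(p)+O(1/L)$.
\end{proof}

\section{Proof of Theorem \ref{te1}}

Since $\alpha_n$ increases with $n$, we may assume that $X$ and $S'$ are connected and that there are exactly $n$ sheets. We may also assume that $g\not\equiv0$, that $|f|,|g|\le\frac12$, and that $\delta$ is small. Fix a small $\eta>0$ and write $\alpha=\alpha_n$. The letter $A$ denotes constants that depend \emph{only on $n$}, whereas $C$ may depend on $\eta$.

Let $\pi:Y\to\Di$ be the pull-back of $X$, so that $X=Y/\Gamma'$. The values of $(f,g)$ on $\pi^{-1}(z)$, listed with multiplicities, form a configuration $p(z)$, defined up to order. A \emph{weight} on $E\subset\Di$ is a locally constant integer function on $\pi^{-1}(E)$. A weight along a path is defined in the same way on the pull-back of $Y$ by the path. A weight has \emph{cost at most $T$} if its values on each fibre form a vector of $\Lambda(\tau(p(z)),T)$. Such vectors have equal entries at $j$ and $k$ when $p_j=p_k$, so they always define functions on the fibre.

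\begin{Prop}\label{flow}
Let $\sigma$ be a $\{0,1\}$-valued weight on $\{z_0\}$ of cost at most $\alpha+\eta$. Let $F\in H^\infty$, $|F|\le C$, $F(z_0)=1$. If $\delta$ is small, there are a net with vertex $z_0$ and weights $\sigma_e=-\sigma_{-e}$ on its oriented edges such that

{\rm(i)} the sum of the $\sigma_e$ over the edges issuing from a vertex is $\sigma$ at $z_0$ and $0$ elsewhere;

{\rm(ii)} $|\sigma_e|\le C$, and $\sigma_e$ has cost at most $\alpha+A\eta$;

{\rm(iii)} $|F|\ge\delta^{A\eta}$ on $e$ whenever $\sigma_e\ne0$.
\end{Prop}

\begin{proof}
Fix $R\in(|z_0|,1)$. We first move $\sigma$ to the circle $|z|=R$ along a bounded number of paths, and then push these paths onto a net.

\smallskip
\noindent\emph{Step 1.} Let $\hat Y\to\Di$ be a connected finite branched covering on which the fibres of $\pi$ are listed by $n$ holomorphic maps. Then $p$, $\tau$ and $\xi$ are single-valued on $\hat Y$, and the coordinates of $\xi$ are subharmonic.

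For each type $\tau^0$ choose $s\le1$ so that Proposition \ref{support} holds with radius $3s$, and Lemma \ref{cont} holds with $T_0=\alpha+1$, error $\eta$ and distance $6s$. Put $\beta=\eta s^2/10$. Choose $s'\le s/10$ as in Proposition \ref{support}, and so small that Lemma \ref{cont} holds with error $\beta$ and distance $s'$. Finitely many of the balls $|\tau-\tau^0|<s'$ cover the set of types. Let $\beta_0$ be the least of the corresponding numbers $\beta$. For $i\ge0$ define on $\hat Y$
\[
T_i=\alpha+\eta+\eta|\xi|^2-\eta^{-1}v(F)-i\beta_0 .
\]
For small $\delta$ we have $T_i\le\alpha+A\eta$, and $|F|\ge\delta^{A\eta}$ wherever $T_i\ge-2$.

Suppose that $q\in\hat Y$ lies over $\{|z|<R\}$ and that $\sigma'\in\Lambda(\tau(q),T_i(q))$ is a nonzero indicator. Then $T_i(q)\ge0$. Take one of the chosen balls containing $\tau(q)$. Let $\mathcal O$ be the component containing $q$ of
\[
\{|z|<R,\ |\xi-\tau^0|<s,\ T_i>-1\}.
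\]
For $q'\in\partial\mathcal O$ put $T(q')=T_i(q')+\eta$ if $q'$ lies over $|z|=R$, and $T(q')=T_{i+1}(q')$ otherwise. We claim that
\begin{equation}\label{claim}
\sigma'\in\sum_{q'\in\partial\mathcal O}\Lambda(\tau(q'),T(q')).
\end{equation}
If not, some $\chi$ vanishes on the right side but not on $\sigma'$. Then $w_\chi(\tau(q'))>T(q')$ on $\partial\mathcal O$, and $w_\chi(\tau^0)\le T_i(q)+\beta$. Take $W$ from Proposition \ref{support} with $p^0=p(q)$, and put
\[
Z=W\circ p-T_i+\eta|\xi-\tau^0|^2 .
\]
This function is superharmonic near $\bar{\mathcal O}$, because $|\xi|^2-|\xi-\tau^0|^2=2\langle\xi,\tau^0\rangle-|\tau^0|^2$ is subharmonic. We have $Z(q)\le3\beta$. At boundary points over $|z|=R$ we have $Z\ge\eta-\beta$. Where $T_i=-1$ we have $Z\ge1-\beta$, since $w_\chi\ge0$. At the remaining boundary points $Z\ge\eta s^2-\beta_0-\beta$. So $Z\ge8\beta$ on $\partial\mathcal O$. This contradicts the minimum principle and proves \eqref{claim}.

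By \eqref{claim}, $\sigma'$ is a sum, with signs, of at most $A$ nonzero indicators, each lying in some $\Lambda(\tau(q'),T(q'))$. Join $q$ to each such $q'$ by a path in $\{|z|\le R,\ |\xi-\tau^0|<2s,\ T_i>-2\}$. By Lemma \ref{cont}, the indicator has cost at most $\alpha+A\eta$ along this path. If $q'$ lies over $|z|<R$, repeat the construction there with $i+1$ in place of $i$.

We start with $\sigma$ and $i=0$. The process ends after at most $(\alpha+1)/\beta_0+1$ stages, since $T_i<0$ from then on. Projecting to $\Di$, we obtain a tree of at most $C$ paths carrying signed $\{0,1\}$-valued weights. They satisfy (ii) and (iii), and they satisfy (i) except at ends lying on $|z|=R$.

\smallskip
\noindent\emph{Step 2.} Let $h_1,\dots,h_N$ be all the differences $x_j-x_k$ and $y_j-y_k$ of $p(z)$. Their elementary symmetric functions $e_k$ belong to $H^\infty$. Apply Lemma \ref{net}(a), with vertex $z_0$ and large $M$, to fixed multiples of the $e_k$ and of $F$. We have
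\[
\prod_i\max(r,|h_i|)\asymp\max_{0\le k\le N}|e_k|r^{N-k},\qquad e_0=1.
\]
For $r\ge\delta^{M/N}$ the right side varies by a bounded factor on a closed face. So $\sum_i\min(t,v(h_i))$ varies there by $O(1/L)$ for each $t\le M/N$. As a function of $t$, this sum has integer slopes and has its breaks at the $v(h_i)$. Hence the numbers $\min(v(h_i),M/N-1)$ stay within $O(1/L)$ of a fixed set of at most $N+1$ points.

It follows that along any path in a closed face, with the fibres listed continuously, $\tau$ varies by at most $Ae^{-M/N}+O(1/L)$. Take $M$ large in terms of $\eta$. By Lemma \ref{cont}, a weight of cost at most $\alpha+A\eta$ at one point of a closed face continues uniquely along every path in that face, and its cost grows by at most $\eta$. The lower bound for $|F|$ also persists on the face, with a larger $A$.

The circle $|z|=R$ and the part of the net inside it form a connected graph. This graph defines a cell decomposition of $\{|z|\le R\}$. Deform the tree into the graph, keeping each point in its closed cell. By the preceding paragraph, the weights continue over this homotopy. In each resulting edge path, erase the loops that return to a vertex with the same weight. Then each path visits each vertex at most $2^n$ times. Adding up the weights on each edge, we obtain (i)--(iii) in $\{|z|<R\}$. An edge admits only finitely many weights bounded by $C$, so a diagonal limit as $R\to1$ finishes the proof.
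\end{proof}

We now construct $\Phi$ in three steps.

\smallskip
\noindent\emph{A discontinuous solution.} Let $P_z(x)=\prod_j(x-x_j)$, where the $x_j$ are the values of $f$ over $z$. Apply Lemma \ref{net}(b), with $M=n+1$, to the functions $P_z(\delta\lambda)$, where $\lambda$ runs over a fixed $(2n+1)\times(2n+1)$ grid in $\Co$. The values of $|Q|^2$ on this grid determine a polynomial $Q$ of degree at most $n$ up to a unimodular factor. By compactness, their ratios determine the $n$ roots of $Q$ on the Riemann sphere uniformly continuously. Since $\max_\lambda|P_z(\delta\lambda)|\ge c\delta^n$, we can therefore make the spherical oscillation of the set $\{x_j/\delta\}$ on each closed face less than any prescribed constant.

Hence for each face $\Omega$ we can choose, invariantly, a circle $|x|=t_\Omega$ in the annulus $\delta/8\le|x|\le\delta/4$ and a radial cut of this annulus, both at distance at least $c\delta$ from all values of $f$ over $\bar\Omega$. Let $\log_\Omega(x/\delta)$ be a branch of the logarithm on the cut annulus, bounded by an absolute constant. Over $\Omega$ define
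\[
\Phi_0=f\ \text{ where }|f|>t_\Omega,\qquad \Phi_0=\delta\ \text{ where }|f|<t_\Omega .
\]
If an oriented edge $e$ has $\Omega$ on its left and $\Omega'$ on its right, the ratio of the two values of $\Phi_0$ over $e$ is $\exp\varphi_e(f)$, where
\[
\varphi_e(x)=\bigl(1_{\{|x|>t_\Omega\}}-1_{\{|x|>t_{\Omega'}\}}\bigr)\log_\Omega(x/\delta).
\]
We use this formula for one invariantly chosen orientation, and put $\varphi_{-e}=-\varphi_e$. The function $\varphi_e$ is holomorphic and bounded by $C$ on each disk of radius $c\delta$ centred at a value of $f$ over $e$. At a vertex $z$, the sum of the $\varphi_e$ over the issuing edges is a constant in $2\pi i\Z$ on each such disk. Thus $\sum_e\varphi_e(f)=2\pi i\sigma_z$, where $\sigma_z$ is a weight bounded by $C$.

If $\varphi_e(x_j)\ne0$, then $|x_j|\le\delta/4$. So $|y_j|\ge\delta/2$ and $a_j\le1+O(1/L)$. For $t=1+\theta+\eta/n$ and small $\delta$ we then have
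\[
\psi(j,t)\le a_j+(n-1)t\le\alpha+\eta,\qquad 2n\delta^{t-\theta a_j}<c\delta .
\]
Consequently $\sigma_z$ is a bounded combination of indicators of clusters of cost at most $\alpha+\eta$. Moreover, Lemma \ref{interp} applies to $\varphi_e/C$ on each of the clusters $J(j,t)$.

\smallskip
\noindent\emph{Removal of the weights $\sigma_z$.} Take the functions $F_z$ of Lemma \ref{jones}(a) for the counting measure of the vertices. Then $\sum_z|F_z|\le CL^3$. For one vertex $z$ in each orbit, apply Proposition \ref{flow} with $F=F_z$ to the indicators making up $\sigma_z$, and translate the result by $\Gamma'$.

Let $\mathcal E$ be the family consisting of the edges of the original net, with \emph{jumps} $\phi_e=\varphi_e(f)$, and of all the new edges with $\sigma_e\ne0$, with jumps $\phi_e=-2\pi i\sigma_e$. This family is invariant. By \eqref{sum} and (iii), its size is at most $\delta^{-A\eta}$. At each point of $\Di$ the jumps of the issuing arcs add up to zero, as germs along the fibre. By Lemma \ref{interp}, on $\pi^{-1}(z)$ with $z\in e$,
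\[
\phi_e=g\sum_{k+l<n}H_{e,kl}(z)f^kg^l,\qquad |H_{e,kl}(z)|\le\delta^{-\alpha-A\eta}.
\]
We take the coefficient vector of least Euclidean norm. It is Borel in $z$ and invariant.

\smallskip
\noindent\emph{The $\bar\partial$-equation.} Let $\omega_e$ be the $(0,1)$-form carried by $e$ that locally equals $\bar\partial$ of the indicator of the left side of $e$. Its coefficient is dominated by arc length. By Lemma \ref{jones}(b) there are invariant solutions of
\[
\bar\partial u_{kl}=\sum_{e\in\mathcal E}H_{e,kl}\,\omega_e
\]
such that the means of $|u_{kl}|$ over hyperbolic disks of radius $1$ are at most $\delta^{-\alpha-A\eta}$. On $Y$ put
\[
u=\sum_{k+l<n}(u_{kl}\circ\pi)f^kg^l,\qquad \Phi=\Phi_0e^{-gu}.
\]
Locally each $u_{kl}$ is a holomorphic function plus Cauchy integrals of bounded densities over finitely many arcs. So it grows at most logarithmically near the arcs, and $u$ is locally square integrable on $Y$.

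The edges of $\mathcal E$ cut a small disk about any point of $\Di$ into sectors. Since the jumps add up to zero, over this disk there is a bounded function $\ell$, holomorphic over each sector, with jumps $\phi_e$. Then $\Phi_0e^{-\ell}$ is holomorphic and zero-free. Also $\bar\partial(gu-\ell)=0$ off the ramification points, and these are removable singularities. So $\Phi$ is holomorphic, zero-free and invariant.

Near a zero of $g$ all jumps vanish and $\Phi_0=f$. Thus $u$ is holomorphic there, and $G=(\Phi-f)/g$ is holomorphic on $Y$. Since $|g|\ge\delta/2$ wherever $\Phi_0\ne f$, we have almost everywhere
\[
\bigl|\log|\Phi|\bigr|+\log^+|G|\le CL+3\sum_{k+l<n}|u_{kl}\circ\pi| .
\]
The sum of the left side over the fibres of $\pi$ is subharmonic on $\Di$. By the mean value inequality it is at most $\delta^{-\alpha-A\eta}$ everywhere. Taking $A\eta<\varepsilon$ proves the theorem. \qed

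\section{Proof of Theorem \ref{te2}}

We replace $\Di$ by the strip $\Sigma=\{0<y<1\}$, $y=\operatorname{Im}z$. Fix a small $\varepsilon>0$. The examples are indexed by a large integer $q$. Here $C$ and $c$ are independent of $q$, and $A$ again depends only on $n$.

\smallskip
\noindent\emph{The surfaces.} Let $B_1$ and $B_2$ be the Blaschke products of $\Sigma$ with simple zeros at $i\varepsilon+\Z/k$ and $i(1-\varepsilon)+\Z/k$. Their moduli are periodic and equal to $1$ on $\partial\Sigma$. By the maximum principle, uniformly as $k\to\infty$,
\[
-\log|B_1|=2\pi k\varepsilon(1-y)-\log|1-e^{2\pi ik(z-i\varepsilon)}|+o(1),
\]
and symmetrically for $B_2$. Put
\[
B=B_1^{(n-1)q},\qquad D=B_2^{mq},\qquad \ell=2\pi k\varepsilon m(n-1)q .
\]
If $k$ is fixed large enough, then
\begin{gather}
|B|^m\le e^{-(1-2\varepsilon)\ell}\ \text{ and }\ |D|\ge e^{-2\varepsilon\ell}\quad\text{for }y=\varepsilon,\label{low1}\\
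|D|^{n-1}\le e^{-(1-2\varepsilon)\ell}\quad\text{for }y=1-\varepsilon,\label{low2}\\
\max(|B|,|D|)\ge\delta_q:=\exp\Bigl(-\frac{\ell}{n+m-1}-\varepsilon\ell\Bigr)\quad\text{on }\Sigma.\label{low3}
\end{gather}
For \eqref{low3}, use $D$ when $y\le\frac{n-1}{n+m-1}$ and $B$ otherwise. Next fix $N\ge n$ such that $|BD|^N\le e^{-\ell}$ for $\varepsilon\le y\le1-\varepsilon$. Then fix $\Sigma'=\{\varepsilon'\le y\le1-\varepsilon'\}$, $0<\varepsilon'<\varepsilon$, such that $|BD|^N\ge e^{-\varepsilon\ell}$ on $\partial\Sigma'$. These choices do not depend on $q$.

With a small constant $c_0=c_0(n)$ put $E=c_0(BD)^N$, and define two families of sheets:
\[
s_j=jE\quad(1\le j\le m),\qquad s_j=D+jE\quad(m<j\le n).
\]
On $\Sigma\times\Co$ let
\[
f=s+\tfrac12De^{iz},\qquad g=B+s(s-D).
\]
Their restrictions $f_j,g_j$ to the graphs $s=s_j(z)$ satisfy $|f_j|\asymp|D|$ and $|g_j|\asymp|B|$. For a small regular value $t$, the set
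\[
X_t=\Bigl\{(z,s):\prod_j(s-s_j(z))=t\Bigr\}
\]
is a Riemann surface with $n$ sheets over $\Sigma$. It lies within $|t|^{1/n}$ of the graphs. By \eqref{low3}, the functions $f/2$ and $g/2$ satisfy \eqref{corona} on $X_t$ with $\delta=c\delta_q$.

Let $K=e^{(1-A_1\varepsilon)\ell}$, where $A_1=A_1(n)$ is large. We show that, for large $q$, solutions $G_t$ with $|G_t|\le e^K$ and $|f+gG_t|^{-1}\le e^K$ cannot exist on all the $X_t$. Since $\varepsilon$ is arbitrary and $\delta_{q+1}/\delta_q$ is constant, this will prove the theorem.

Suppose they exist. Each $G_t$ is the restriction of a polynomial in $s$ of degree less than $n$ with coefficients holomorphic in $\Sigma$. By Lagrange's formula, as $t\to0$ these coefficients stay locally bounded off the zeros of $BD$. By the maximum principle they stay locally bounded everywhere. A subsequence converges to a polynomial $G$. For $\Phi=f+gG$ we then have $\Phi(z,s_j(z))=e^{h_j(z)}$ with $|\operatorname{Re}h_j|\le CK$. So $|h_j'|\le CK$ on $\Sigma'$.

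\smallskip
\noindent\emph{A rigidity principle.} Let $Z$ be one of $(BD)^N$, $D^{n-1}$, $B^m$. Let $\Delta$ be holomorphic on $\Sigma'$. Assume that $\Delta'$ is bounded outside small disks of fixed radius about the zeros of $BD$, and that $|\Delta'|\le CKe^{A\varepsilon\ell}$ on $\partial\Sigma'$.
\begin{itemize}
\item[$(*)$] If near each zero of $Z$ the function $\Delta$ is congruent modulo $Z$ to an element of $2\pi i\Z$, then this element is the same for all zeros.
\end{itemize}
Indeed, $Z=Z_0^q$ for a Blaschke product $Z_0$, and $\Delta'/Z_0^{q-1}$ is holomorphic and bounded. By the maximum principle, $|\Delta'|\le CKe^{A\varepsilon\ell}|Z|^{1-1/q}$. By \eqref{low1}, \eqref{low2} and the choice of $N$, the zeros are linked by segments of length at most $1$ on which $|Z|\le e^{-(1-2\varepsilon)\ell}$. On these segments $|\Delta'|<1$ if $A_1$ and $q$ are large, which proves $(*)$. For $Z=B^m$, the function $\Delta$ may also have poles at the zeros of $D$, provided $D^{2m}\Delta'$ is holomorphic. In that case apply the argument to $D^{2m}\Delta'$ and use \eqref{low1}.

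\smallskip
We apply $(*)$ three times.

(1) If $j$ and $l$ belong to the same family, $(*)$ applies to $h_j-h_l$ with $Z=(BD)^N$. After adding constants from $2\pi i\Z$, we may assume that these differences vanish at all zeros of $BD$. They are then $O(K)$ on $\Sigma'$. Also, near each zero of $BD$, the $h_j$ of one family are the restrictions of a single holomorphic branch of $\log\Phi(z,s)$.

(2) Let $\lambda_j=\prod_{l\ne j}(s_j-s_l)^{-1}$ and $\lambda=\sum_{j\le m}\lambda_j=-\sum_{j>m}\lambda_j$. The function $D^{n-1}\lambda$ is a rational function of $E/D$ whose value at $0$ is $\pm\binom{n-2}{m-1}$. So $|\lambda|\asymp|D|^{1-n}$ if $c_0$ is small. Put
\[
\Delta_1=\lambda^{-1}\sum_{j=1}^n\lambda_jh_j .
\]
Near a zero of $B$, the sum over each family is a divided difference of a holomorphic function, and so is holomorphic. Near a zero of $D$ all the $s_j$ tend to $0$, and the two branches of $\log\Phi$ differ by some $2\pi i\nu$, $\nu\in\Z$. Then $\Delta_1-2\pi i\nu$ is $\lambda^{-1}$ times a divided difference of one branch, and so is divisible by $D^{n-1}$.

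Moreover, $\Delta_1-(h_1-h_n)$ is a combination of the differences from (1). The coefficients and their derivatives are bounded away from the zeros of $BD$, and are $O(e^{A\varepsilon\ell})$ on $\partial\Sigma'$. By $(*)$, $\Delta_1$ is constant on the zeros of $D$. As its derivative is bounded, $\Delta_1$ is bounded on $\Sigma'$. Therefore
\begin{equation}\label{end}
h_1-h_n\ \text{ is bounded on the line }y=\varepsilon'.
\end{equation}

(3) Put $\varphi_j=h_j-\log(f_j/D)$. For $j\le m$ the logarithm is $iz+\operatorname{Log}(\frac12+jEe^{-iz}/D)$, and for $j>m$ it is the principal branch. Let $I_1=\{1,\dots,m\}$ and $I_2=\{n-m+1,\dots,n\}$. Put
\[
R_r=\sum_{j\in I_r}\varphi_j\prod_{l\in I_r\setminus\{j\}}\frac{g_l}{g_l-g_j}\quad(r=1,2),\qquad \Delta_2=R_1-R_2 .
\]
Thus $R_r$ is the value at $0$ of the Lagrange polynomial with nodes $g_j$ and values $\varphi_j$, $j\in I_r$. Within a family $|g_l-g_j|\asymp|DE|$. So the bounds on $\Delta_2'$ needed in $(*)$ follow as in (2).

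Near a zero of $B$, the pair $(z,g)$ is a coordinate system near each family, and $\Phi/f=1+gG/f$. Hence $\varphi_j=\log D+2\pi i\nu_r+g_j\Psi_r(z,g_j)$ for $j\in I_r$, with $\nu_r\in\Z$ and $\Psi_r$ holomorphic. By the remainder formula for interpolation, $R_r\equiv\log D+2\pi i\nu_r$ modulo $\prod_{j\in I_r}g_j$, that is, modulo $B^m$. So $\Delta_2\equiv2\pi i(\nu_1-\nu_2)$ modulo $B^m$.

Near a zero of $D$, the $\varphi_j$ of one family are values of one holomorphic function of $(z,s/D)$, with $s/D$ near $0$ or $1$. There $(g-B)/D^2=\frac sD(\frac sD-1)$ can replace $s/D$ as a coordinate. By Newton's formula $D^{2m-2}\Delta_2$ is holomorphic, and hence so is $D^{2m}\Delta_2'$.

By $(*)$, $\Delta_2$ is constant on the zeros of $B$. Its derivative is bounded for $\varepsilon'\le y\le\varepsilon$, so $\Delta_2$ is bounded on the line $y=\varepsilon'$. On this line it differs from $h_1-h_n-iz$ by a bounded function. This contradicts \eqref{end} and proves the theorem. \qed

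\begin{thebibliography}{Gam}

\bibitem[Br1]{Br1} A. Brudnyi, Projections in the space $H^\infty$ and the corona theorem for subdomains of coverings of finite bordered Riemann surfaces, Ark. Mat. {\bf 42} (2004), 31--59. (Cited with the numbering of arXiv:math/0110149.)

\bibitem[Br2]{Br2} A. Brudnyi, On stable rank of $H^\infty$ on coverings of finite bordered Riemann surfaces, Rev. Mat. Iberoam. {\bf 38} (2022), 1003--1012.

\bibitem[D]{D} J. Diller, Limits on an extension of Carleson's $\bar\partial$-theorem, Illinois J. Math. {\bf 39} (1995).

\bibitem[Gab]{Gab} A. Gabard, Sur la repr\'esentation conforme des surfaces de Riemann \`a bord et une caract\'erisation des courbes s\'eparantes, Comment. Math. Helv. {\bf 81} (2006), 945--964.

\bibitem[Gam]{Gam} T. W. Gamelin, Uniform Algebras and Jensen Measures, Cambridge Univ. Press, 1978.

\bibitem[G]{G} J. B. Garnett, Bounded Analytic Functions, Academic Press, 1981.

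\bibitem[HN]{HN} M. Hara and M. Nakai, Corona theorem with bounds for finitely sheeted disks, T\^ohoku Math. J. {\bf 37} (1985), 225--240.

\bibitem[H]{H} W. K. Hayman, Meromorphic Functions, Clarendon Press, 1964.

\bibitem[J]{J} P. W. Jones, $L^\infty$ estimates for the $\bar\partial$ problem in a half-plane, Acta Math. {\bf 150} (1983), 137--152.

\bibitem[To]{To} V. Tolokonnikov, Stable rank of $H^\infty$ in multiply connected domains, Proc. Amer. Math. Soc. {\bf 123} (1995), 3151--3156.

\bibitem[T]{T} S. Treil, The stable rank of the algebra $H^\infty$ equals $1$, J. Funct. Anal. {\bf 109} (1992), 130--154.

\end{thebibliography}

\end{document}
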